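\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{lema}[defi]{Lemma}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{rmk}[defi]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fv}{\mathfrak{v}}

\title{Normal integral bases in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

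\begin{abstract}
Given a Galois extension $L/K$ of number fields with group $G$ and an integral basis of $L$, we study the complexity of finding free generators of $\OO_L$ as a Galois module. We obtain unconditional deterministic algorithms that run in polynomial time, uniformly in $L$ and $G$. For every abelian extension $L/\Q$, we find a generator of $\OO_L$ over its associated order, and hence a normal integral basis whenever one exists. If $L/K$ is tame and $\Q[G]$ is given as a product of matrix rings over fields, we find a $\Z[G]$-basis of $\OO_L$. For tame extensions with arbitrary group, we find a basis after extending scalars to a given splitting field, and we compute all symplectic Artin root numbers without factoring the discriminant.
\end{abstract}

\noindent\textbf{\textit{MSC---}} 11R33, 11Y40, 11Y16.

\section{Introduction}

Consider a finite Galois extension $L/K$ of number fields, and write $G$ for its Galois group. The ring of integers $\OO_L$ is a module over $\Z[G]$. When $K=\Q$, it is free precisely when $L$ has a normal integral basis, that is, an integral basis consisting of the conjugates of one element. The existence of such bases is well understood. By the Hilbert--Speiser theorem, an abelian number field has one if and only if it is tamely ramified, and Leopoldt \cite{leopoldt} showed that the ring of integers of any abelian number field is free over its associated order $$\mathfrak{A}=\{\lambda\in\Q[G]\,|\,\lambda\OO_L\subseteq\OO_L\}.$$ For a tame extension with arbitrary group, Taylor \cite{taylor} proved that the stable isomorphism class of $\OO_L$ over $\Z[G]$ is determined by its rank and the Artin root numbers of the irreducible symplectic characters of $G$. In particular, $\OO_L$ is free if there are no such characters.

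Finding a generator efficiently is a different matter, which Acciaro \cite{acciaro} singles out as a major problem of algorithmic number theory. In the abelian case there is a formula in terms of Gaussian periods, but its number of terms grows with the conductor, and so it can be exponential in the size of the field. In the non-abelian case, Taylor's proof does not exhibit a generator. One assumes that some integral basis of $L$ is known, since a normal integral basis provides one, and computing rings of integers is in general as hard as finding square factors of integers (see \cite{buchmannlenstra}).

Algorithms were given by Acciaro and Fieker \cite{acciarofieker} for cyclic fields of prime degree and by Acciaro \cite{acciaro} for abelian fields. Bley and Johnston \cite{bleyjohnston} treated arbitrary lattices over orders in a group algebra that is given as a product of matrix rings over fields, and certain skew fields were allowed later (see \cite{hofmannjohnston}). The best complexity result we know of is due to Bley, Hofmann and Johnston \cite{bhj}. It is a probabilistic polynomial-time reduction to standard problems, which include integer factorization, the computation of unit groups and the principal ideal problem in the character fields of $G$. No classical polynomial-time algorithm is known for these. As far as we are aware, none was known for normal integral bases either, even for cyclic fields of varying prime degree.

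In this paper we give such algorithms. They are deterministic and depend on no unproved hypothesis. The point is that $\OO_L$ is not an arbitrary lattice. The ideals whose generators are needed have a generator which is the quotient of a resolvent by a Gauss sum. We do not compute the Gauss sum, but the square of its absolute value is rational, and this is enough to read off all the absolute values of the quotient from the trace form. A generator with known absolute values can be found in polynomial time by the method of Gentry and Szydlo \cite{gentryszydlo}, in the general form established by Lenstra and Silverberg \cite{lenstrasilverberg}. The closest precedent is the computation of Jacobi sums from their factorization and absolute value by lattice reduction (see \cite{buhlerkoblitz,vanwamelen}).

We set up the method in Section \ref{sectmethod}. In Section \ref{sectabelian} we solve the problem for all abelian number fields, wild ramification included (Theorem \ref{teoabelian}). In Section \ref{secttame} we solve it for tame extensions of any base field under the hypothesis on $\Q[G]$ made in \cite{bleyjohnston} (Theorem \ref{teobasis}). No extra input is needed for abelian, dihedral or symmetric groups, or for nilpotent groups of odd order. In Section \ref{sectroot} we compute the symplectic root numbers of every tame extension (Theorem \ref{teoroot}). For groups with non-trivial Schur indices we obtain a basis only after an extension of scalars; we return to this in Section \ref{sectsummary}.

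\section{Determinants and Galois module structure}\label{sectmethod}

\subsection{Conventions}

A number field is always given by the multiplication table of an integral basis, and $G$ is given by the matrices of its elements acting on $\OO_L$. We put $n=|G|$ and $r=[K:\Q]$, and we assume $n>1$. The words \emph{we can compute} mean that there is a deterministic algorithm whose running time is bounded by a fixed polynomial in the length of the input. Note that $n$ and $r$ are smaller than this length.

We use freely that linear algebra over $\Z$, the arithmetic of fractional ideals and the factorization of polynomials over number fields take polynomial time (see \cite{lenstra}). So does the computation of the character table of $G$ in $\Q(\zeta_n)$ (see \cite{babaironyai}). We also need the following result, which does not require factoring the order of the ring.

\begin{teo}[{\cite[Corollary 1.2]{ciocanea}}]\label{teofinite} Given two isomorphic finite modules over a finite ring, all described by additive generators and structure constants, we can compute an isomorphism between them.
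\end{teo}

\subsection{Reduced norms}

A subscript $p$ on a module or algebra denotes its tensor product with $\Z_p$. Let $C=\prod_iF_i$ be the centre of $\Q[G]$, written as a product of fields, and let $\OO_C$ be its maximal order. For each irreducible character $\chi$ we fix a representation $\rho_\chi$ over $\Qb\subset\mathbb{C}$, and we call $z(\chi)$ the scalar by which $z\in C$ acts in it. Extending multiplicatively, $C^\times$ becomes the group of Galois equivariant homomorphisms from the character group $R_G$ to $\Qb^\times$. The same holds for $C_p^\times$, with values in $(\Qb\otimes\Q_p)^\times$. On any group ring, a bar denotes the linear anti-involution $g\mapsto g^{-1}$. Then $\bar z(\chi)=z(\bar\chi)=\overline{z(\chi)}$ for $z\in C$.

The reduced norm of a square matrix $U$ over $\Q[G]$ or $\Q_p[G]$ is the central element defined by $$\nr(U)(\chi)=\det\rho_\chi(U).$$ Over $\Q[G]$ we can compute it from Newton's identities, because the traces of the powers of $\rho_\chi(U)$ are given by the character table. We put $\DD_p=\nr(\Z_p[G]^\times)$. The following facts are standard (see \cite{curtisreiner,frohlich}).

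\begin{itemize}
\item[(N1)] $\nr(\GL_s(\Z_p[G]))=\DD_p$ for all $s\geq1$, and $\DD_p=\OO_{C,p}^\times$ if $p\nmid n$.
\item[(N2)] If $E$ is a number field and $\mathfrak{M}$ is an order of $E[G]$ containing $\OO_E[G]$, then $n\mathfrak{M}\subseteq\OO_E[G]$. In particular, $n\OO_C\subseteq\Z[G]$.
\item[(N3)] For a subgroup $H$ and a central unit $z$, define a central unit $z_H$ of the group algebra of $H$ by $z_H(\psi)=z(\Ind_H^G\psi)$. If $z=\nr(x)$ with $x\in\Z_p[G]^\times$, then $z_H$ is the reduced norm of left multiplication by $x$ on the free right $\Z_p[H]$-module $\Z_p[G]$. Hence $z_H\in\nr(\Z_p[H]^\times)$, and this group is $\Z_p[H]^\times$ if $H$ is abelian.
\end{itemize}

\subsection{Gram determinants and reduced indices}

The field $L$ is free of rank $r$ over $\Q[G]$, and we write its bases as columns $b=(b_1,\dots,b_r)^t$. The form $$h(x,y)=\sum_{g\in G}\Tr_{L/\Q}(x\,g(y))\,g$$ is $\Q[G]$-linear in $x$ and satisfies $h(y,x)=\overline{h(x,y)}$. We define the \emph{Gram determinant} of $b$ as $\delta(b)=\nr\big((h(b_j,b_k))_{j,k}\big)$. Taking $\rho_\chi$ unitary, we see that the values of $\delta(b)$ are real and that
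\begin{equation}\label{changegram}
\delta(Vb)=\nr(V)\,\overline{\nr(V)}\,\delta(b)\quad\hbox{for }V\in\GL_r(\Q[G]).
\end{equation}

Fix a $\Z$-basis $\kappa_1,\dots,\kappa_r$ of $\OO_K$ and embeddings $\sigma_1,\dots,\sigma_r\colon L\to\Qb$ with distinct restrictions to $K$. They act on group rings through the coefficients. The matrix $S=(\sigma_l(\kappa_j))_{j,l}$ satisfies $\det(S)^2=d_K$, the discriminant of $K$. For $a\in L$ or $a\in L_p$, the resolvend and the norm resolvent of $a$ are $$\mathbf{r}(a)=\sum_{g\in G}g(a)g^{-1},\qquad\NN(a|\chi)=\prod_{l=1}^r\det\rho_\chi(\sigma_l\mathbf{r}(a)).$$ We have $\mathbf{r}(\lambda a)=\lambda\mathbf{r}(a)$ for $\lambda$ in $K[G]$ or $K_p[G]$.

\begin{lema}\label{lemagram} If $L=K[G]a$ and $b=(\kappa_ja)_j$, then $\delta(b)(\chi)=d_K^{\chi(1)}\NN(a|\chi)\NN(a|\bar\chi)$.
\end{lema}
\begin{proof}
Multiplying out, $\mathbf{r}(a)\overline{\mathbf{r}(a)}=\sum_g\Tr_{L/K}(a\,g(a))g$. Hence $(h(b_j,b_k))_{j,k}=S\Delta S^t$, where $\Delta$ is diagonal with entries $\sigma_l(\mathbf{r}(a)\overline{\mathbf{r}(a)})$. Now use that $\det\rho_\chi(\bar x)=\det\rho_{\bar\chi}(x)$ for $x\in\Qb[G]$.
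\end{proof}

The resolvend of a normal basis generator is invertible, so $\delta(b)\in C^\times$ for every basis $b$.

Suppose that $L/K$ is tame. By Noether's theorem, $\OO_{L,p}$ is free of rank one over $\OO_{K,p}[G]$, so it has a basis $x_p$ of $r$ elements over $\Z_p[G]$.

\begin{defi}\label{defindex} Let $b$ be a $\Q[G]$-basis of $L$ and write $b=U_px_p$ with $U_p\in\GL_r(\Q_p[G])$. A \emph{reduced index} of $b$ is an element $\alpha\in C^\times$ such that $\alpha\in\nr(U_p)\DD_p$ for every prime $p$. It is \emph{balanced} if all the values of $\alpha\bar\alpha/\delta(b)$ are rational.
\end{defi}

By (N1), this does not depend on the choice of the $x_p$. If $\alpha$ is a reduced index of $b$, then $\nr(V)\alpha$ is a reduced index of $Vb$, and by \eqref{changegram} it is balanced whenever $\alpha$ is.

\subsection{Generators with known absolute values}

An order is called a CM-order if it is commutative and reduced and has an involution which every homomorphism to $\mathbb{C}$ turns into complex conjugation. Every order of $C$ stable under the bar is of this kind.

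\begin{teo}[Lenstra--Silverberg \cite{lenstrasilverberg}]\label{teols} Let a CM-order $A$, a fractional ideal $I$ of $A$ and a totally positive $w\in A\otimes\Q$ with $I\bar I=Aw$ be given. We can decide in deterministic polynomial time whether some $v$ satisfies $I=Av$ and $v\bar v=w$, and if so, we can compute one.
\end{teo}

\begin{coro}\label{corols} Let $A$ be an order of $C$ stable under the bar, and let $v,\delta\in C^\times$ be such that all the values of $v\bar v/\delta$ are rational. Given $A$, $Av$ and $\delta$, we can compute an element $\omega v$, where $\omega$ is some unit of $A$ of finite order.
\end{coro}
\begin{proof}
In the component $F_i$ we have $v_i\bar v_i=q_i\delta_i$ with $q_i\in\Q$. We know the ideal $v\OO_C$, hence the number $|N_{F_i/\Q}(v_i)|$, and $$|q_i|^{[F_i:\Q]}=\frac{N_{F_i/\Q}(v_i)^2}{|N_{F_i/\Q}(\delta_i)|}.$$ Since $v_i\bar v_i$ is totally positive, $q_i$ has the sign of $\Tr_{F_i/\Q}(\delta_i)$. So we can compute $w=v\bar v$, and Theorem \ref{teols} gives $v'$ with $Av'=Av$ and $v'\bar v'=w$. The unit $v'/v$ of $A$ has all its absolute values equal to $1$, so it has finite order by Kronecker's theorem.
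\end{proof}

For a tame extension, we will proceed in the following steps.

\begin{itemize}
\item[1.] We find elements $b_1,\dots,b_r\in\OO_L$ that form a basis at the primes dividing $n$.
\item[2.] We compute a balanced index of $b$ up to roots of unity by means of Corollary \ref{corols}.
\item[3.] We correct the roots of unity by a computation modulo $n^3$.
\item[4.] We modify $b$ so that it has a reduced index congruent to $1$ modulo $n^3$.
\item[5.] We transform $b$ into a basis of $\OO_L$ by a matrix congruent to the identity.
\end{itemize}

Only the last step needs a hypothesis on $G$. For abelian extensions of $\Q$, a single application of Corollary \ref{corols} is enough, and we begin with them.

\section{Abelian extensions of $\Q$}\label{sectabelian}

In this section $K=\Q$ and $G$ is abelian, so $C=\Q[G]$ and $\nr$ is the identity on it. The ramification is arbitrary. Let $f$ be the conductor of $L$, and let $\Sigma$ be the set of divisors $d\not\equiv2\pmod4$ of $f$ that are divisible by every odd prime factor of $f$. For $d\in\Sigma$, put $L_d=L\cap\Q(\zeta_d)$ and $\eta_d=\Tr_{\Q(\zeta_d)/L_d}(\zeta_d)$. We use Leopoldt's theorem in the form given by Lettl \cite{lettl}.

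\begin{teo}[Leopoldt]\label{teoleopoldt} We have $\OO_L=\bigoplus_{d\in\Sigma}\Z[G]\eta_d=\mathfrak{A}\eta$, where $\eta=\sum_{d\in\Sigma}\eta_d$. The order $\mathfrak{A}$ is generated over $\Z[G]$ by idempotents of $\Q[G]$.
\end{teo}

\begin{lema}\label{lemaeta} All the values of $\delta(\eta)$ are rational.
\end{lema}
\begin{proof}
Let $\chi$ be an irreducible character, with conductor $f_\chi$. It occurs exactly once in $L\otimes\Qb$, so it occurs in $\Q[G]\eta_d$ for exactly one $d\in\Sigma$. Then $\chi$ factors through $\mathrm{Gal}(L_d/\Q)$, and $$\NN(\eta|\chi)=\NN(\eta_d|\chi)=[L:L_d]\sum_{t\in(\Z/d\Z)^\times}\bar\chi(t)\zeta_d^t.$$ The last sum is the Gauss sum of a possibly imprimitive Dirichlet character, so its absolute value is $0$ or $\sqrt{f_\chi}$. It is not zero, because $\eta$ generates a normal basis. The same $d$ serves for $\bar\chi$. By Lemma \ref{lemagram}, the real number $\delta(\eta)(\chi)$ has absolute value $[L:L_d]^2f_\chi$.
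\end{proof}

\begin{teo}\label{teoabelian} There is a deterministic polynomial-time algorithm which, given the ring of integers of an abelian number field $L$, finds $\theta$ with $\OO_L=\mathfrak{A}\theta$. In particular, it finds a normal integral basis of $L$ whenever there is one.
\end{teo}
\begin{proof}
We obtain a basis of $\mathfrak{A}$ from the Hermite normal form of the $n^2\times n$ matrix of the action of $G$ on $\OO_L$, as in \cite[Section 2]{gilrio}. The bar fixes every idempotent of $\Q[G]$, so it preserves $\mathfrak{A}$ by Theorem \ref{teoleopoldt}.

Choose a non-zero element of $eL$ for each primitive idempotent $e$ of $\Q[G]$, and let $b$ be the sum of these elements. Then $L=\Q[G]b$, so $\eta=vb$ for an unknown $v\in\Q[G]^\times$. By linear algebra we compute $$\{\lambda\in\Q[G]\,|\,\lambda b\in\OO_L\}=\mathfrak{A}v.$$ By \eqref{changegram} and Lemma \ref{lemaeta}, the values of $v\bar v\,\delta(b)=\delta(\eta)$ are rational. Corollary \ref{corols} with $\delta=\delta(b)^{-1}$ gives $\omega v$ with $\omega\in\mathfrak{A}^\times$, and we return $\theta=\omega vb=\omega\eta$. If $L$ has a normal integral basis, then $\mathfrak{A}=\Z[G]$, and the conjugates of $\theta$ form one.
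\end{proof}

\begin{rmk}\normalfont If $L$ is tame, then $\Sigma=\{f\}$. By Higman's theorem, the units of finite order of $\Z[G]$ are the elements of $\pm G$. So the algorithm returns, up to sign and conjugation, the Gaussian period $\Tr_{\Q(\zeta_f)/L}(\zeta_f)$, although it neither factors $f$ nor works in $\Q(\zeta_f)$.
\end{rmk}

\section{Tamely ramified extensions}\label{secttame}

From now on, $L/K$ is tame, and $K$ and $G$ are arbitrary.

\subsection{Existence of balanced indices}

Let $\tau(\chi)$, $\mathfrak{f}(\chi)$ and $W(\chi)$ denote the Galois Gauss sum, the Artin conductor and the Artin root number of a character $\chi$. Recall that $|\tau(\chi)|^2=N\mathfrak{f}(\chi)=N\mathfrak{f}(\bar\chi)$, and that $W(\chi)=\pm1$ if $\chi$ is symplectic (see \cite{martinet}). We need the comparison between resolvents and Gauss sums from which Taylor's theorem is deduced. It is proved in \cite{taylor}; see also \cite[Theorem 6 and Chapter IV]{frohlich}. The function $\tau^*$ below is the Galois Gauss sum adjusted by the non-ramified characteristic.

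\begin{teo}[Fr\"ohlich, Taylor]\label{teotaylor} There is a homomorphism $\tau^*\colon R_G\to\Qb^\times$, whose quotient by $\tau$ takes values in the roots of unity, with the following properties.
\begin{itemize}
\item[1.] If $L=K[G]a$, then $\chi\mapsto\NN(a|\chi)/\tau^*(\chi)$ belongs to $C^\times$, and its value at a symplectic character $\chi$ has sign $W(\chi)$.
\item[2.] If $p$ is a prime and $\OO_{L,p}=\OO_{K,p}[G]a_p$, then $\chi\mapsto\NN(a_p|\chi)/\tau^*(\chi)$ belongs to $\DD_p$.
\end{itemize}
\end{teo}

\begin{pro}\label{proexist} Every $\Q[G]$-basis of $L$ has a balanced index whose value at each irreducible symplectic character $\chi$ has sign $W(\chi)$.
\end{pro}
\begin{proof}
If $\chi$ is irreducible and symplectic, the corresponding component of $\mathbb{R}[G]$ is a matrix ring over the Hamilton quaternions, so $\nr(V)(\chi)>0$ for all $V\in\GL_r(\Q[G])$. By the comment after Definition \ref{defindex}, it is then enough to treat one basis.

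With $a$ and $a_p$ as in Theorem \ref{teotaylor}, take $b=(\kappa_ja)_j$, $x_p=(\kappa_ja_p)_j$ and $$\alpha(\chi)=\NN(a|\chi)/\tau^*(\chi).$$ Then $\alpha\in C^\times$ has the required signs. Write $a=\lambda_pa_p$ with $\lambda_p\in K_p[G]^\times$. The matrix $U_p$ is determined by $\kappa_j\lambda_p=\sum_k(U_p)_{jk}\kappa_k$. Applying the $\sigma_l$, we find that $S^{-1}U_pS$ is diagonal with entries $\sigma_l\lambda_p$. Since $\mathbf{r}(a)=\lambda_p\mathbf{r}(a_p)$, this gives $$\nr(U_p)(\chi)=\NN(a|\chi)/\NN(a_p|\chi).$$ By the second part of Theorem \ref{teotaylor}, $\alpha/\nr(U_p)\in\DD_p$, so $\alpha$ is a reduced index. Finally, the value of $\alpha\bar\alpha/\delta(b)$ at $\chi$ is real, and by Lemma \ref{lemagram} its absolute value is $|d_K|^{-\chi(1)}N\mathfrak{f}(\chi)^{-1}$. Hence it is rational.
\end{proof}

\subsection{Reduced norms modulo $n^3$}

Put $m=n^3$ and $B=(\OO_C/m\OO_C)^\times$. As $\det\rho_\chi(\sum x_gg)$ is a polynomial in the $x_g$ whose coefficients are algebraic integers, the reduced norm induces a homomorphism $$\nr\colon(\Z[G]/m\Z[G])^\times\longrightarrow B.$$ We call $\DD$ its image.

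\begin{lema}\label{lemamod} An element of $\OO_C$ lies in $\DD_p$ for all $p\mid n$ if and only if its class modulo $m$ lies in $\DD$.
\end{lema}
\begin{proof}
The direct implication follows from the Chinese remainder theorem. For the converse, it suffices to show that $1+m\OO_{C,p}\subseteq\DD_p$ when $p\mid n$. Let $y=(y_i)_i$ be in the first group, and let $d_i$ be the degree of the characters belonging to $F_i$, which divides $n$. Since $p^2\mid n^2$, the elements $z_i=\exp(d_i^{-1}\log y_i)$ are defined, and $z=(z_i)_i$ lies in $1+n^2\OO_{C,p}$. By (N2), $z\in1+n\Z_p[G]\subseteq\Z_p[G]^\times$. Finally, $\nr(z)=(z_i^{d_i})_i=y$.
\end{proof}

The order of $B$ may have large prime factors, so we must avoid general discrete logarithms in $B$. Write $B=B'\times B''$, where every prime factor of $|B'|$ divides $2n$ and $|B''|$ is coprime to $2n$. Accordingly, $\DD=\DD'\times\DD''$.

\begin{lema}\label{lemalog} We can compute:
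\begin{itemize}
\item[1.] the orders of $B'$ and $B''$, a presentation of $B'$, and the expression of any given element of $B'$ in terms of the generators;
\item[2.] units of $\Z[G]/m\Z[G]$ whose reduced norms generate $\DD'$.
\end{itemize}
\end{lema}
\begin{proof}
Let $R$ be either $\OO_C/m\OO_C$ or $\Z[G]/m\Z[G]$. We first find generators of $R^\times$ (compare \cite{skresanov}). The primes dividing $|R|$ are at most $n$. Hence the algorithms of \cite{ronyai} compute deterministically the radical $J$ of $R$ and an isomorphism of $R/J$ with a product of matrix rings over finite fields $k$. For the same reason, \cite{shoup} gives a generating set of each $k^\times$. Then $(R/J)^\times$ is generated by the matrices $\mathrm{diag}(c,1,\dots,1)$ with $c$ in that set, together with the elementary matrices whose off-diagonal entry runs through an additive basis of $k$. Lifts of these, together with the elements $1+x$ for $x$ in additive generating sets of the non-zero ideals $J^j$, generate $R^\times$.

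Take $R=\OO_C/m\OO_C$. We obtain $|B|$, hence $|B'|$ and $|B''|$, and the projections onto $B'$ and $B''$ are known power maps. The subgroups $1+J^j$ filter $B'$. The first quotient is the product of the cyclic $\ell$-Sylow subgroups of the groups $k^\times$, for the primes $\ell\mid2n$. There, logarithms take polynomial time by the Pohlig--Hellman method. The other quotients are the additive groups $J^j/J^{j+1}$, where logarithms are linear algebra. Going down the filtration proves the first statement (see \cite[Chapter 4]{cohen}).

For the second, raise the generators of $(\Z[G]/m\Z[G])^\times$ to the power $|B''|$.
\end{proof}

In $B''$, we replace logarithms by an explicit formula coming from Artin induction.

\begin{lema}\label{lemapreimage} Given $\alpha\in\OO_C$ lying in $\DD_p$ for all $p\mid n$, we can compute $u\in\Z[G]$, invertible modulo $m$, such that $\nr(u)\alpha\equiv1\pmod{m\OO_C}$.
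\end{lema}
\begin{proof}
By Artin's induction theorem, $n\cdot1_G=\sum_Hc_H\Ind_H^G1_H$ with $c_H\in\Z$, where $H$ runs through the cyclic subgroups of $G$. There are at most $n$ of these, and we find the $c_H$ by linear algebra. From the character table we compute the elements $\alpha_H\in\Q[H]$. By (N3) they lie in $\Z_p[H]^\times$ for $p\mid n$, so they define units of $\Z[G]/m\Z[G]$. Regarding $\alpha_H$ as an element of $\Q[G]$, we have $$\nr(\alpha_H)(\chi)=\alpha_H(\chi|_H)=\alpha(\chi\cdot\Ind_H^G1_H).$$ Therefore $v=\prod_H\alpha_H^{c_H}$, computed modulo $m$ in any order, has reduced norm $\alpha^n$ in $B$.

Choose $e$ with $ne\equiv-1\pmod{|B''|}$. Then $\nr(v^e)\alpha=\alpha^{ne+1}$ lies in $\DD\cap B'=\DD'$. By Lemma \ref{lemalog} and linear algebra, we write its inverse as $\nr(u')$. Any lift $u$ of $u'v^e$ is as required.
\end{proof}

\subsection{Computation of a balanced index}

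\begin{pro}\label{proindex} We can compute a column $b\in\OO_L^r$ which is a $\Z_p[G]$-basis of $\OO_{L,p}$ for all $p\mid n$, together with a balanced index $\alpha\in\OO_C$ of $b$.
\end{pro}
\begin{proof}
For any integer $k>1$, the module $\OO_L/k\OO_L$ is free of rank $r$ over $\Z[G]/k\Z[G]$. Theorem \ref{teofinite} gives a basis of it. By Nakayama's lemma, a lift of this basis to $\OO_L$ is a basis of $\OO_{L,p}$ for all $p\mid k$, and in particular a $\Q[G]$-basis of $L$. Let $b$ be obtained in this way with $k=n$. The index $N$ of $\sum_j\Z[G]b_j$ in $\OO_L$ is coprime to $n$. Let $\alpha_0$ be a balanced index of $b$, which exists by Proposition \ref{proexist}.

We first compute the ideal $\alpha_0\OO_C$. Each $U_p$ has entries in $\Z_p[G]$, and it is invertible over this ring if $p\nmid N$. The determinant of $U_p$ acting on the $\Z_p$-module $\Z_p[G]^r$ is $\prod_\chi\nr(U_p)(\chi)^{\chi(1)}$, and it equals $N$ up to a unit. Hence $\nr(U_p)$ divides $N$ in $\OO_{C,p}$. Let $c$ be the column obtained with $k=nN$, and write $b=Uc$. We may take $U_p=U$ for $p\mid N$. Comparing completions, $$\alpha_0\OO_C=\big(\nr(U)\OO_C\cap\OO_C\big)+N\OO_C.$$

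Let $\mu$ be the torsion subgroup of $\OO_C^\times$. Corollary \ref{corols}, with $A=\OO_C$ and $\delta=\delta(b)$, gives an element $\beta\in\mu\alpha_0$. Every $\omega\beta$ with $\omega\in\mu$ generates $\alpha_0\OO_C$ and has the same absolute values as $\alpha_0$. By (N1) and Lemma \ref{lemamod}, it is a balanced index of $b$ if and only if its class in $B$ lies in $\DD$. We know that this happens for some $\omega$.

Each $F_i$ embeds in $\Q(\zeta_n)$, so we can list generators of $\mu$, and the exponent of $\mu$ divides $2n$. Thus $\mu$ maps into $B'$. It follows that the component of $\beta$ in $B''$ already lies in $\DD''$. What remains is to solve $\omega\beta'\in\DD'$, where $\beta'$ is the component of $\beta$ in $B'$. By Lemma \ref{lemalog}, this is a system of linear congruences in the exponents of $\omega$. We solve it and return $\alpha=\omega\beta$.
\end{proof}

\subsection{The lattice step}

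We now need a constructive form of Steinitz's theorem with a congruence condition. Without that condition the argument is classical (see \cite[Chapter 1]{cohen}). For lattices $Q\subseteq P$ of equal rank over a Dedekind domain, $[P:Q]$ denotes the module index.

\begin{lema}\label{lemasteinitz} Let $F$ be a number field with ring of integers $\OO$, and let $Q\subseteq P$ be full $\OO$-lattices in $F^s$. Given these and $\alpha\in1+m\OO$ with $[P:Q]=\alpha\OO$, we can compute $V\in\GL_s(F)$ such that $VP=Q$ and $(V-1)P\subseteq mP$.
\end{lema}
\begin{proof}
Let $\OO'$ and $P'$ be obtained from $\OO$ and $P$ by inverting the integers coprime to $m$. The endomorphisms of $P'$ congruent to $1$ modulo $m$ form a group $\Gamma$. Since $P\cap mP'=mP$, it is enough to find $V\in\Gamma$ with $VP=Q$.

We first reduce to diagonal lattices. Let $e_1,\dots,e_s$ be the standard basis. For a full lattice $M$, put $M^{(j)}=M\cap(Fe_1+\dots+Fe_j)$, and let $\fc_j(M)$ be the fractional ideal formed by the $j$-th coordinates of $M^{(j)}$. By linear algebra we find $v_j\in\fc_j(M)^{-1}M^{(j)}$ with $j$-th coordinate $1$, and for any such choice $M=\bigoplus_j\fc_j(M)v_j$. Applying this to $P$ and changing coordinates, we may assume that $P=\bigoplus_j\fc_je_j$. Applying it then to $Q$, we get $$Q=\bigoplus_j\fa_j\fc_jv_j,$$ where the $\fa_j$ are integral ideals with product $\alpha\OO$. As $\alpha P\subseteq Q$, the vectors $v_j'=\alpha e_j+(1-\alpha)v_j$ are another admissible choice. Let $T$ be the matrix with $Te_j=v_j'$. We have $(T-1)e_j=(1-\alpha)(v_j-e_j)$ and $\fc_jv_j\subseteq\fa_j^{-1}Q\subseteq P'$, so $T\in\Gamma$.

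Put $\fb_j=\fa_1\cdots\fa_j$ and $$Q_j=\bigoplus_{l<j}\fc_le_l\ \oplus\ \fb_j\fc_je_j\ \oplus\ \bigoplus_{l>j}\fa_l\fc_le_l.$$ Then $TQ_1=Q$, and $Q_s=DP$ for $D=\mathrm{diag}(1,\dots,1,\alpha)\in\Gamma$. For each $j<s$, we construct $V_j\in\Gamma$ with $V_jQ_{j+1}=Q_j$.

Let $\fv=\fc_j(\fa_{j+1}\fc_{j+1})^{-1}$, choose a non-zero $y\in m\fv$, and consider the integral ideal $\mathfrak{q}=my\fv^{-1}$. Let $k$ be the largest divisor of the norm of $\mathfrak{q}$ that is coprime to $m$. By Theorem \ref{teofinite}, we find $x_0\in\fb_j$ generating $\fb_j/k\fb_j\cong\OO/k\OO$. Choose $\lambda\in k\Z$ with $\lambda\equiv1\pmod m$, and put $$x=\lambda\alpha+(1-\lambda)x_0\in\fb_j.$$ Then $x\equiv1\pmod{m\OO}$ and $x\equiv x_0\pmod{k\fb_j}$. Hence $x\fb_j^{-1}$ is coprime to $mk$, and therefore to $\mathfrak{q}$. By linear algebra we solve $$xt-yz=1,\qquad t\in\fb_j^{-1},\quad z\in m\fv^{-1}.$$ Let $V_j$ act as $\left(\begin{smallmatrix}x&y\\z&t\end{smallmatrix}\right)$ on the coordinates $j$ and $j+1$, and as the identity on the others. It sends $\fc_j\oplus\fb_j\fa_{j+1}\fc_{j+1}$ into $\fb_j\fc_j\oplus\fa_{j+1}\fc_{j+1}$, so $V_jQ_{j+1}\subseteq Q_j$. Equality holds because $\det V_j=1$ and $[P:Q_{j+1}]=[P:Q_j]$. Moreover, $yz\in m\OO$ gives $t\in1+m\OO'$, and $\fv\OO'=\fc_j\fc_{j+1}^{-1}\OO'$. Thus $V_j\in\Gamma$.

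We return $V=TV_1\cdots V_{s-1}D$. Each $V_j$ is computed from $\alpha$ and the ideals $\fa_l,\fc_l$, independently of the others, so all factors have polynomial size, and so does their product.
\end{proof}

\subsection{Computation of a basis}

By a \emph{splitting of $G$ over a number field $E$} we mean an explicit isomorphism of $E$-algebras $$(\rho_i)_i\colon E[G]\longrightarrow\prod_i\mathcal{M}_{d_i}(E_i),$$ where the $E_i$ are number fields. There is a splitting over $\Q$ exactly when all the Schur indices of $G$ are $1$, and there is always one over $\Q(\zeta_n)$.

\begin{teo}\label{teobasis} There is a deterministic polynomial-time algorithm which, given the ring of integers of a tame Galois extension $L/K$ with group $G$ and a splitting of $G$ over $E$, finds a basis of $\OO_E\otimes_\Z\OO_L$ over $\OO_E[G]$. For $E=\Q$ this is a $\Z[G]$-basis of $\OO_L$, and for $E=K=\Q$ it generates a normal integral basis of $L$.
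\end{teo}
\begin{proof}
We compute $b$ and $\alpha$ by Proposition \ref{proindex}, and then $u$ by Lemma \ref{lemapreimage}. We replace $b_1$ by $ub_1$ and $\alpha$ by $\nr(u)\alpha$. Now $b$ is still a basis at the primes dividing $n$, it has entries in $\OO_L$, and it has a reduced index $\alpha\in1+m\OO_C$. The matrix $\rho_i(\alpha)$ is a scalar $\alpha_i\in1+m\OO_{E_i}$.

For each $i$, consider the $G$-stable lattice of columns $P_i=\sum_g\rho_i(g)\OO_{E_i}^{d_i}$. Let $\mathfrak{M}$ be the order of $E[G]$ corresponding to $\prod_i\mathrm{End}_{\OO_{E_i}}(P_i)$. It contains $\OO_E[G]$, so $n\mathfrak{M}\subseteq\OO_E[G]$ by (N2). By linear algebra we compute the lattice of rows $Y=\{y\in\Q[G]^r\,|\,yb\in\OO_L\}$ and the lattices $$Q_i=\{v\in E_i^{rd_i}\,|\,\rho_i(y)v\in P_i\hbox{ for all }y\in Y\}.$$ For every prime $p$ we have $Y_p=\Z_p[G]^rU_p^{-1}$, and consequently
\begin{equation}\label{localQ}
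Q_{i,p}=\rho_i(U_p)P_{i,p}^r.
\end{equation}
It follows that $Q_i\subseteq P_i^r$ and, since $\alpha$ is a reduced index, that $[P_i^r:Q_i]=\alpha_i\OO_{E_i}$. We apply Lemma \ref{lemasteinitz} for each $i$ and put the results together. This gives $V\in\GL_r(E[G])$ such that $$V\in1+m\mathcal{M}_r(\mathfrak{M})\quad\hbox{and}\quad\rho_i(V)P_i^r=Q_i\hbox{ for all }i.$$

We claim that $V^{-1}b$ is a basis of $\OO_E\otimes\OO_L$, and we check this at every prime $p$. If $p\mid n$, then $V\in1+n\mathcal{M}_r(\OO_E[G])$ is invertible over $\OO_{E,p}[G]$, and $b$ is a basis at $p$. If $p\nmid n$, then $\mathfrak{M}_p=\OO_{E,p}[G]$. By \eqref{localQ}, $\rho_i(V^{-1}U_p)$ is an automorphism of $P_{i,p}^r$ for every $i$, so $V^{-1}U_p\in\GL_r(\mathfrak{M}_p)$. Hence $V^{-1}b=V^{-1}U_px_p$ is again a basis.
\end{proof}

For several families of groups, the splitting need not be supplied.

\begin{coro}\label{corofamilies} Let $L/K$ be tame, and let $G$ be abelian, dihedral, symmetric, or nilpotent of odd order. Given only $\OO_L$ and the action of $G$, we can compute a $\Z[G]$-basis of $\OO_L$.
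\end{coro}
\begin{proof}
It suffices to compute, for each irreducible $\chi$, a representation over $\Q(\chi)$ affording it. For abelian groups this is the character table. Dihedral and symmetric groups have two generators, so we find an isomorphism with the standard model by trying all pairs of elements of $G$. We then use the usual representations of degree at most $2$ in the first case, and Young's seminormal form in the second.

Let $G$ be nilpotent of odd order. Applying \cite{ford} to its Sylow subgroups, $\chi$ is induced from a linear character with field of values $\Q(\chi)$. So, if $\chi(1)>1$, then $\chi$ is induced from an irreducible character $\psi$ of a subgroup of prime index, with $\Q(\psi)=\Q(\chi)$. Such subgroups are kernels of linear characters, and we find $\psi$ by inspecting at most $n$ character tables. After at most $\log_2n$ repetitions we reach a linear character, and we induce it to $G$.
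\end{proof}

\section{The connection with Artin root numbers}\label{sectroot}

The root number $W(\chi)$ is a product of local factors at the ramified primes, and to list these primes one has to factor the discriminant. We show that Proposition \ref{proindex}, which holds for every $G$, gives the symplectic root numbers directly. The following rigidity property is essentially due to Cassou-Nogu\`es and Taylor \cite{cnt}. We include a proof of the form we need.

\begin{lema}\label{lemarigid} Let $\omega\in C^\times$ have finite order and lie in $\DD_p$ for every prime $p$. Then $\omega(\chi)=1$ for every symplectic character $\chi$.
\end{lema}
\begin{proof}
A symplectic character is an integral combination of characters $\phi+\bar\phi$ and of characters induced from irreducible symplectic characters of generalized quaternion subquotients (see \cite[Part III]{martinet}). For the first kind, $\omega(\phi+\bar\phi)=|\omega(\phi)|^2=1$. The hypothesis on $\omega$ passes to subgroups by (N3), and to quotients by projection. So we may assume that $G=\langle H,j\rangle$, where $H$ is cyclic of index $2$, conjugation by $j$ inverts $H$, and $z=j^2$ has order $2$. We may also assume that $\chi=\Ind_H^G\psi$ with $\psi$ linear and $\psi(z)=-1$. Then $\omega(\chi)=\psi(\omega_H)$.

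By (N3), $\omega_H$ is a unit of finite order of $\Z[H]$, so it lies in $\pm H$ by Higman's theorem. Write $\omega=\nr(x+jy)$ with $x,y\in\Z_2[H]$. Again by (N3), $$\omega_H=\det\begin{pmatrix}x&z\bar y\\y&\bar x\end{pmatrix}=x\bar x-zy\bar y.$$ This is fixed by the bar, so $\omega_H\in\{\pm1,\pm z\}$. We must exclude $-1$ and $z$. Multiplication by $-z$ exchanges these two values and exchanges the roles of $x$ and $y$, so it is enough to exclude $-1$.

Suppose that $x\bar x-zy\bar y=-1$, and let $\varepsilon$ be the augmentation. Reducing $\varepsilon(x)^2-\varepsilon(y)^2=-1$ modulo $4$, we see that $\varepsilon(x)$ is even. The coefficient of the identity in $x\bar x-zy\bar y$ is $\sum_gx_g^2-\sum_gy_gy_{zg}$. The first sum is congruent to $\varepsilon(x)$ modulo $2$, and the terms of the second come in equal pairs. So this coefficient is even, a contradiction.
\end{proof}

\begin{teo}\label{teoroot} There is a deterministic polynomial-time algorithm which, given the ring of integers of a tame Galois extension $L/K$ with arbitrary group $G$, computes $W(\chi)$ for all irreducible symplectic characters $\chi$ of $G$.
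\end{teo}
\begin{proof}
Compute $b$ and $\alpha$ by Proposition \ref{proindex}, and let $\alpha_0$ be the balanced index of $b$ from Proposition \ref{proexist}. The quotient $\omega=\alpha/\alpha_0$ lies in every $\DD_p$, so it is a unit of $\OO_C$. The values of $\omega\bar\omega$ are positive rational units, so $\omega\bar\omega=1$ and $\omega$ has finite order. By Lemma \ref{lemarigid}, $\alpha(\chi)=\alpha_0(\chi)$. Hence $W(\chi)$ is the sign of $\alpha(\chi)$. This is a known non-zero real element of $\Z[\zeta_n]$. Since its norm is a non-zero integer, polynomially many digits determine its sign.
\end{proof}

\section{Summary of results and the remaining case}\label{sectsummary}

The following table lists what can be computed in deterministic polynomial time from $\OO_L$ and the action of $G$.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
Extension & Additional input & Output \\ \hline
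$L/\Q$ abelian & none & generator of $\OO_L$ over $\mathfrak{A}$ \\ \hline
tame, $G$ as in Corollary \ref{corofamilies} & none & $\Z[G]$-basis of $\OO_L$ \\ \hline
tame, Schur indices $1$ & splitting over $\Q$ & $\Z[G]$-basis of $\OO_L$ \\ \hline
tame, any $G$ & splitting over $E$ & $\OO_E[G]$-basis of $\OO_E\otimes\OO_L$ \\ \hline
tame, any $G$ & none & symplectic root numbers \\ \hline
\end{tabular}
\end{center}

We have not obtained a $\Z[G]$-basis when $\Q[G]$ involves a non-commutative skew field. In that case a basis need not exist. Steps 1 to 4 of Section \ref{sectmethod} still apply, and Theorem \ref{teoroot} gives the signs that determine the class of $\OO_L$. What is missing is an analogue of Lemma \ref{lemasteinitz} over skew fields, that is, a polynomial-time form of Eichler's theorem, and we leave this open.

\end{document}
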